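\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Tth}{T_{\rm th}}

\begin{document}

\title{Zeeman strengthening and exact threshold temperature of the negativity of a mixed spin-$(s,S)$ Heisenberg dimer with arbitrary spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The negativity of the antiferromagnetic Heisenberg dimer is analyzed rigorously for two arbitrary spins $s\le S$. At zero temperature it equals $s/(S-s+1)$, and an infinitesimal magnetic field multiplies it by at least $\sqrt{S/s}$. At nonzero temperatures we prove that a single eigenvalue of the partial transpose, that of the multiplet $S+s-1$, decides whether the negativity vanishes. This gives the exact threshold temperature of every isotropic dimer with equal $g$-factors. In units of the exchange constant it exceeds the logarithmic mean $(S-s)/\ln(S/s)$ by less than $1/2$, and it is also the threshold for distillability. A weak field strengthens the negativity of every mixed-spin dimer at low temperatures. It does so at all temperatures below the threshold if $S/s\ge5+2\sqrt6$, and this constant is optimal for large spins. Finally, infinitely many dimers, including the spin-$(1,3/2)$ and spin-$(3/2,3/2)$ ones, are shown to be bound entangled just above the threshold.
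\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Dinuclear complexes are the simplest molecular magnets that can store entanglement in thermal equilibrium. Their two ions are often well described by a Heisenberg dimer, and their entanglement can be quantified for any spin magnitudes by the negativity \cite{peres,vidal}. Two questions matter for applications: how the negativity responds to a magnetic field, and up to which temperature it survives.

\v{C}en\v{c}arikov\'a and Stre\v{c}ka \cite{source} found that a weak field strengthens the negativity of the mixed spin-$(1/2,1)$ dimer, because it splits the degenerate ferrimagnetic ground state. The analysis was later extended to spin-$(1/2,S)$ dimers \cite{vargova1,vargova2}, whose threshold temperature in the isotropic case had been obtained by Wang and Wang \cite{wang06}. These works rely on one spin being $1/2$, which reduces the partial transpose to $2\times2$ blocks.

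Less is known when both spins are larger. Schliemann \cite{schl03,schl05} and Breuer \cite{breuer1,breuer2} described the partial transpose of rotationally invariant states, with explicit formulas for small spins, and the spin-$(1,1)$ dimer was solved in Ref.~\cite{wang05}. For general spins the energy gives a sufficient condition for entanglement \cite{schl05,hao}, and the threshold is known to be independent of a uniform field \cite{canosa,rios}. It is also known that some rotationally invariant states are entangled although their negativity is zero \cite{breuer1,breuer2,augusiak}. To our knowledge, neither the threshold temperature nor the range of the Zeeman strengthening has been determined for general spins. The obstacle is that the partial transpose has $2s+1$ multiplets of eigenvalues, given by sums whose terms have both signs.

In the present paper we control these signs for all $s\le S$. This yields the exact threshold temperature, as well as a necessary and sufficient condition for the strengthening to persist up to the threshold. It also reveals bound entanglement above the threshold.

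The paper is arranged as follows. Section~\ref{sec:model} expresses the partial transpose through orthogonal polynomials. Section~\ref{sec:result} treats the quantum and thermal entanglement and applies the results to particular dimers. Section~\ref{sec:conc} gives a summary and lists the open points. Two longer proofs are placed in the appendices.

\section{Model and Method}
\label{sec:model}

We consider two spins $\hat{\bm s}$ and $\hat{\bm S}$ of magnitudes $1/2\le s\le S$ with the Hamiltonian
\begin{equation}
\hat{\cal H}=J\big[\Delta(\hat s^x\hat S^x+\hat s^y\hat S^y)+\hat s^z\hat S^z\big]+D_1(\hat s^z)^2+D_2(\hat S^z)^2-\mu_BB(g_1\hat s^z+g_2\hat S^z),\qquad J>0 .
\label{ham}
\end{equation}
Except at the end of Sec.~\ref{ssec:gs}, the dimer is isotropic: $\Delta=1$, $D_1=D_2=0$ and $g_1=g_2=g$. We set $J=k_B=1$, $\beta=1/T$ and $h=\beta g\mu_BB$, and we write
\begin{equation}
d=S-s,\quad n=S+s,\quad M=n+1,\quad z_K=K(K+1),\quad \hat{\bm L}=\hat{\bm s}+\hat{\bm S},\quad \hat{\bm W}=\hat{\bm s}-\hat{\bm S},\quad \hat X=\hat{\bm s}\cdot\hat{\bm S}.
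\end{equation}
The projector onto total spin $K=d,\dots,n$ is $P_K$. The zero-field Gibbs state is $\rho_0\propto\sum_je^{-\beta z_j/2}P_j$, and $\langle\cdot\rangle$ denotes averages in this state.

Following Breuer \cite{breuer1,breuer2}, we replace the partial transposition by the unitarily equivalent partial time reversal $\Theta$ of the second spin. This involution sends $\hat{\bm S}$ to $-\hat{\bm S}$, reverses the order of operators acting on that spin, and preserves $\Tr(AB)$ and rotational invariance. Hence
\begin{equation}
\Lambda\equiv\Theta\rho_0=\sum_{K=d}^{n}\lambda_KP_K .
\end{equation}
The field acts on $\rho_0$ as an invertible local filter \cite{canosa,rios},
\begin{equation}
\rho_h=\frac{e^{h\hat L^z/2}\rho_0\,e^{h\hat L^z/2}}{\langle e^{h\hat L^z}\rangle},\qquad
\Theta\rho_h=\frac{e^{h\hat W^z/2}\Lambda\,e^{h\hat W^z/2}}{\langle e^{h\hat L^z}\rangle}.
\label{filter}
\end{equation}
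The negativity ${\cal N}$ is the absolute value of the sum of the negative eigenvalues of $\Theta\rho_h$. By Eq.~\eqref{filter}, neither the number of these eigenvalues nor the separability of $\rho_h$ depends on the field at $T>0$.

We shall need the symmetric matrix $w_{KK'}=\sum_a\Tr(P_K\hat W^aP_{K'}\hat W^a)$. It is tridiagonal because $\hat{\bm W}$ is a vector operator, and
\begin{equation}
w_{KK}=(2K+1)\frac{d^2M^2}{z_K},\qquad w_{K,K-1}=\frac{(K^2-d^2)(M^2-K^2)}{K}.
\label{w}
\end{equation}
Both expressions are read as zero when $K=d=0$. The first is the projection theorem with $\hat{\bm L}\cdot\hat{\bm W}=-dM$. The second follows recursively from the row sums, which are fixed by $\hat{\bm W}^2=M^2-1+d^2-\hat{\bm L}^2$.

The operators $Q_K=\Theta P_K$ form an orthogonal basis of the invariant operators, and $(2K+1)\lambda_K=\Tr(Q_K\rho_0)$. Since $\Theta(\hat XQ_K)=-\sum_a\hat s^aP_K\hat S^a$, we have
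\begin{equation}
\Tr(Q_{K'}\hat XQ_K)=\tfrac14\big[w_{KK'}-\delta_{KK'}(2K+1)z_K\big].
\label{jacobi}
\end{equation}
Multiplication by $\hat{\bm L}^2=2\hat X+s(s+1)+S(S+1)$ is thus tridiagonal in this basis. Its off-diagonal elements are positive, and its diagonal elements are
\begin{equation}
\alpha_K=\tfrac12\big(M^2-1+d^2-z_K+d^2M^2/z_K\big).
\label{alpha}
\end{equation}
It follows that $Q_{n-k}$ is a positive multiple of $\pi_k(\hat{\bm L}^2)Q_n$, where $\pi_k$ is a monic polynomial of degree $k$. The operator $Q_n$ is proportional to the rotational average of the projector onto the N\'eel state $|s,-S\rangle$. The Clebsch--Gordan coefficients of this state give
\begin{equation}
Q_n\propto\sum_jq_jP_j,\qquad q_j=\frac{1}{(n-j)!\,(n+j+1)!}.
\end{equation}
Therefore, up to positive factors,
\begin{equation}
\lambda_{n-k}\propto\langle s,-S|\pi_k(\hat{\bm L}^2)e^{-\beta\hat X}|s,-S\rangle\propto\sum_{j=d}^n(2j+1)\,q_j\,\pi_k(z_j)\,e^{-\beta z_j/2}.
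\label{lam}
\end{equation}
The orthogonality of the $Q_K$ means that the $\pi_k$ are orthogonal for the scalar product $(F,G)=\sum_j(2j+1)q_j^2F(z_j)G(z_j)$. They are Racah polynomials, in accordance with the known $6j$-symbol description of $\Theta$ \cite{breuer2,wilson}.

The key step is to read Eq.~\eqref{lam} as the scalar product of $\pi_k$ with $e^{-\beta z_j/2}/q_j$. By Euler's product for the gamma function, this ratio is a constant multiple of $f(z_j)$, where
\begin{equation}
f(z)=e^{-\beta z/2}\prod_{m\ge M}\Big(1-\frac{z}{z_m}\Big)^{-1},\qquad z<z_M,
\label{f}
\end{equation}
and $m$ runs over $M,M+1,\dots$

For any smooth $F$, the ratio $(\pi_k,F)/(\pi_k,\pi_k)$ is the leading coefficient of the least-squares polynomial of degree $k$. By Cramer's rule and the Cauchy--Binet formula, it is an average of the divided differences of $F$ over all sets of $k+1$ nodes $z_j$. The weight of a set is its squared Vandermonde determinant times the weights of its nodes. By the Hermite--Genocchi formula, each divided difference is in turn an average of $F^{(k)}/k!$. There is consequently a random variable $\zeta_k\in[z_d,z_n]$, whose law does not depend on $F$, such that
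\begin{equation}
\frac{(\pi_k,F)}{(\pi_k,\pi_k)}=\frac{\mathbb E\,F^{(k)}(\zeta_k)}{k!},\qquad
\mathbb E\,\zeta_k=\frac1{k+1}\sum_{i=0}^k\alpha_{n-i}.
\label{zeta}
\end{equation}
The second identity is the case $F=z^{k+1}$, evaluated by the three-term recurrence. Thus $\lambda_{n-k}$ has the sign of $\mathbb E f^{(k)}(\zeta_k)$.

This settles half of the signs. With $u_m=1/(z_m-z)$ one has
\begin{equation}
\frac{f(z+t)}{f(z)}=e^{-\beta t/2}\prod_{m\ge M}\frac1{1-u_mt},
\label{mgf}
\end{equation}
which is the moment generating function of a shifted sum of independent exponential variables. Its even moments are positive, so
\begin{equation}
\lambda_{n-k}>0\quad\text{for every even $k$ and every $T>0$.}
\label{even}
\end{equation}

\section{Results and discussion}
\label{sec:result}

\subsection{Quantum entanglement}
\label{ssec:gs}

At $T=0$ and $B=0$ the state $P_d/(2d+1)=\sum_K\lambda_KQ_K$ is, up to normalization, the only invariant operator on which $\hat X$ acts as $-s(S+1)$. By Eq.~\eqref{jacobi} this condition reads $\sum_{K'}w_{KK'}\lambda_{K'}=(2K+1)[z_K-4s(S+1)]\lambda_K$. Substitution of Eq.~\eqref{w} shows that it is solved by
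\begin{equation}
(K+d)\,\lambda_{K-1}=-(K-d)\,\lambda_K .
\label{rec}
\end{equation}
Hence $(2K+1)\lambda_K$ is the backward difference of $(K+d+1)\lambda_K$, and $(d+1)(2K+1)|\lambda_K|$ is that of $(K+1)(K+d+1)|\lambda_K|$. The first sum gives $\lambda_n=1/(2S+1)$, and the second gives $\|\Lambda\|_1=M/(d+1)$. The zero-field negativity is therefore
\begin{equation}
{\cal N}_0=\frac{s}{S-s+1}.
\label{N0}
\end{equation}

A field $0<g\mu_BB<d+1$ selects the state of this multiplet that is annihilated by $\hat L^+$,
\begin{equation}
|{\rm QFI}\rangle\propto\sum_{x=0}^{2s}(-1)^xa_x\,|s-x,\,d-s+x\rangle,\qquad a_x^2=\binom{2d+x}{x}.
\end{equation}
Its negativity is ${\cal N}_+=\sum_{y<x}a_xa_y\big/\binom{2S+1}{2s}$. The $a_x$ are nondecreasing, with $a_x/a_{x-1}=\sqrt{1+2d/x}\ge\sqrt{S/s}$, so that
\[
a_x\sum_{y<x}a_y\ \ge\ \frac{a_x}{a_{x-1}}\sum_{y<x}a_y^2\ \ge\ \sqrt{\frac Ss}\binom{2d+x}{x-1}.
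\]
The binomial coefficients on the right add up to $\binom{2S+1}{2s-1}={\cal N}_0\binom{2S+1}{2s}$, and we obtain
\begin{equation}
{\cal N}_+\ \ge\ \sqrt{S/s}\;{\cal N}_0 .
\label{gain}
\end{equation}
The Zeeman splitting thus strengthens the entanglement of every isotropic mixed-spin dimer. Equality holds for $s=1/2$, which includes the jump from $1/3$ to $\sqrt2/3$ found in Ref.~\cite{source}.

Let us now admit the anisotropies and unequal $g$-factors of Eq.~\eqref{ham}, with $\Delta\neq0$. Suppose that the zero-field ground level is a doublet $|\psi_\pm\rangle$ with $L^z=\pm m$, $0<m<n$, and that the field splits it. Then
\begin{equation}
{\cal N}(B\to0^+)>{\cal N}(B=0)\ \ \text{if }m\le s,\qquad
{\cal N}(B\to0^+)={\cal N}(B=0)\ \ \text{if }m>s .
\label{doublet}
\end{equation}
To see this, let $A_\pm$ be the ordinary partial transposes of $|\psi_\pm\rangle\langle\psi_\pm|$. They have equal trace norms, so the claim concerns strictness in $\|A_++A_-\|_1\le\|A_+\|_1+\|A_-\|_1$. By the Perron--Frobenius theorem, all amplitudes of $|\psi_\pm\rangle$ within its sector are nonzero. Hence $A_\pm$ maps $|m_1,m_2\rangle$ to a nonzero multiple of $|{\pm m}-m_2,{\pm m}-m_1\rangle$ if the projections $m_1$ and $m_2$ each occur in $|\psi_\pm\rangle$, and to zero otherwise.

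For $m>s$ the sign of $m_2$ separates the supports of $A_+$ and $A_-$, and the norms add. For $m\le s$ the vector $|\min(s,S-m),\,s-m\rangle$ lies in both supports. Equality would require a single unitary operator to agree with $\operatorname{sgn}A_+$ and $\operatorname{sgn}A_-$ on their supports. This is impossible, because they send that vector to different basis states. Equation~\eqref{doublet} qualifies the remark in Ref.~\cite{vargova1} that the zero-field negativity is always the smaller one.

\subsection{Thermal entanglement}
\label{ssec:te}

\subsubsection{Threshold temperature}

Since $\pi_1(z)=z-\alpha_n$ with $\alpha_n=z_d+2s^2/n$, the eigenvalue $\lambda_{n-1}$ vanishes when
\begin{equation}
\sum_{j=S-s}^{S+s}\frac{(2j+1)\Big[j(j+1)-(S-s)(S-s+1)-\dfrac{2s^2}{S+s}\Big]}{(S+s-j)!\,(S+s+j+1)!}\;e^{-j(j+1)/2T}=0 .
\label{thr}
\end{equation}
Our central result is that \emph{for all spins $s\le S$, Eq.~\eqref{thr} has a unique positive root $\Tth$, and for every $T>0$ and every field}
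\begin{equation}
{\cal N}>0\iff\rho_h\text{ is distillable}\iff T<\Tth .
\label{main}
\end{equation}
\emph{Moreover, with $\omega=\sqrt{d^2+2n-1}$,}
\begin{equation}
\frac{S-s}{\ln(S/s)}\ <\ T_-\equiv\frac{\omega}{\ln\frac{M+\omega}{M-\omega}}\ \le\ \Tth\ \le\ T_+\equiv\frac{S+1-s}{\ln[(S+1)/s]} .
\label{bounds}
\end{equation}
The leftmost expression means $S$ when $s=S$.

We begin with the sign of $\lambda_{n-1}$. The mean of $z_j$ with the weights $(2j+1)q_je^{-\beta z_j/2}$ strictly decreases with $\beta$, so $\lambda_{n-1}$ has at most one zero, below which temperature it is negative. The function $f$ is convex, and
\[
\frac{f(z_{d+1})}{f(z_d)}=e^{-\beta(d+1)}\,\frac{S+1}{s}.
\]
For $T\ge T_+$ the sequence $f(z_j)$ is therefore nondecreasing, which gives $(\pi_1,f)\ge0$ and $\lambda_{n-1}\ge0$. Appendix~\ref{appA} shows that $\lambda_{n-1}\le0$ at $T=T_-$. Thus $\Tth$ exists, is unique and lies in $[T_-,T_+]$. The first inequality in Eq.~\eqref{bounds} follows from
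\begin{equation}
\frac1{2T_-}=\int_M^\infty\frac{dy}{y^2-\omega^2}<\int_n^\infty\frac{dy}{y^2-d^2},
\label{Tminus}
\end{equation}
which holds because $(y+1)^2-\omega^2>y^2-d^2$ for $y\ge n$.

It remains to exclude that another eigenvalue is negative at a higher temperature. The even $k$ are covered by Eq.~\eqref{even}, and Appendix~\ref{appB} treats the odd $k\ge3$. Together they give
\begin{equation}
\lambda_K>0\quad\text{for all }K\neq n-1\text{ and all }T\ge T_- .
\label{others}
\end{equation}
For $T\ge\Tth$ the partial transpose is therefore positive, and the state is not distillable \cite{horo98}. For $T<\Tth$, let $|\phi\rangle$ be the state with $K=L^z=n-1$. Then $\Theta\rho_h$ has a negative expectation value in $e^{-h\hat W^z/2}|\phi\rangle$. This vector has Schmidt rank two, which implies distillability \cite{horo98} and completes the proof.

For $s=1/2$ the bounds $T_\pm$ coincide and reproduce the value $\Tth=(S+1/2)/\ln(2S+2)$ of Ref.~\cite{wang06}. In general the logarithmic mean $(S-s)/\ln(S/s)=\int_0^1s^{1-t}S^t\,dt$ has slope at most $1/2$ in $S$ for $S\ge s$. Equation~\eqref{bounds} thus gives, uniformly in both spins,
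\begin{equation}
0<\Tth-\frac{S-s}{\ln(S/s)}<\frac12 .
\end{equation}

\subsubsection{Strengthening by a weak field}

Let $s<S$ and $0<T<\Tth$. Up to normalization, $\Theta\rho_h$ has the spectrum of $\Lambda e^{h\hat W^z}$. The number of negative eigenvalues is constant, so their sum is analytic near $h=0$, and it is even in $h$ by rotational symmetry. According to Eq.~\eqref{even}, the neighbours $K\pm1$ of a negative multiplet $K$ are positive. Second-order perturbation theory then gives the absolute value of this sum as
\[
\sum_{K:\lambda_K<0}|\lambda_K|\Big[2K+1+\frac{h^2}6\sum_{K'}w_{KK'}-\frac{h^2}3\sum_{K'=K\pm1}\frac{w_{KK'}\lambda_{K'}}{|\lambda_K|+\lambda_{K'}}\Big]+O(h^4).
\]
Dividing by $\langle e^{h\hat L^z}\rangle=1+h^2\langle\hat{\bm L}^2\rangle/6+O(h^4)$, we find
\begin{align}
{\cal N}(h)&={\cal N}(0)+\frac{h^2}{6}\sum_{K:\lambda_K<0}(2K+1)|\lambda_K|\,C_K+O(h^4),
\label{weak}\\
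C_K&=\frac{d^2M^2}{z_K}+\sum_{K'=K\pm1}\frac{w_{KK'}\,r_{KK'}}{2K+1}-\langle\hat{\bm L}^2\rangle,\qquad
r_{KK'}=\frac{|\lambda_K|-\lambda_{K'}}{|\lambda_K|+\lambda_{K'}} .
\label{CK}
\end{align}

As $T\to0$, Eq.~\eqref{rec} gives $r_{K,K-1}\to d/K$ and $r_{K,K+1}\to-d/(K+1)$, so that
\begin{equation}
C_K\to\frac{d^2}{z_K^2}\big[M^2(z_K-d)-z_K^2\big].
\end{equation}
The bracket is concave in $z_K$. It equals $d^2[M^2-(d+1)^2]>0$ at $K=d$, and it is at least $(n-1)^2(2n+1)>0$ at $K=n-1$. Hence a weak field strengthens the negativity of every mixed-spin dimer at sufficiently low nonzero temperatures.

For the spin-$(1/2,1)$ dimer this effect disappears well below $\Tth$ \cite{source}, but that is not a general rule. \emph{A weak field strengthens the negativity at every temperature $0<T<\Tth$ if and only if}
\begin{equation}
\Phi\equiv d^2-3n+\frac{2d^2(3n+1)}{n(n-1)}-\langle\hat{\bm L}^2\rangle_{T=\Tth}\ \ge\ 0 .
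\label{Phi}
\end{equation}
Indeed, $r_{KK'}>-1$ and the row sums of $w$ give
\[
C_K>\gamma(z_K)-\langle\hat{\bm L}^2\rangle,\qquad \gamma(z)=d^2+1+(M^2-z)\Big(\frac{2d^2}{z}-1\Big),
\]
and $\Phi=\gamma(z_{n-1})-\langle\hat{\bm L}^2\rangle_{\Tth}$. By Eq.~\eqref{others}, only $K=n-1$ contributes to Eq.~\eqref{weak} just below $\Tth$, and $C_{n-1}\to\Phi$ as $T\to\Tth$. If $\Phi<0$, a weak field therefore reduces the negativity there.

Conversely, let $\Phi\ge0$. At $\Tth$ we have $\Lambda\ge0$, so $\langle\hat{\bm W}^2\rangle=\Tr(\Lambda\hat{\bm L}^2)\le z_n$ \cite{schl05}, that is, $\langle\hat{\bm L}^2\rangle_{\Tth}\ge d^2+n$. Consequently
\begin{equation}
d^2(3n+1)\ge2n^2(n-1).
\label{nec}
\end{equation}
This implies $2d^2\ge z_{n-1}$, so $\gamma$ decreases on $(0,z_{n-1}]$. Since $\langle\hat{\bm L}^2\rangle$ increases with $T$, every $C_K$ in Eq.~\eqref{weak} exceeds $\Phi$ at all $T<\Tth$. This proves the criterion.

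The criterion is satisfied whenever
\begin{equation}
S/s\ \ge\ 5+2\sqrt6\approx9.9,
\label{ratio}
\end{equation}
which is the condition $3d^2\ge2n^2$. In that case $\gamma(z_{n-1})\ge d^2+n+4/3$ and $d>8s\ge4$. Because $\Tth\le T_+$, consecutive populations $(2j+1)e^{-\beta z_j/2}$ at $\Tth$ have a ratio of at most $\eta=(2d+3)s/[(2d+1)(S+1)]$. The variable $x=j-d$ is thus stochastically dominated by a geometric variable of mean
\[
\bar x=\frac{\eta}{1-\eta}=\frac{(2d+3)s}{(2d+1)(d+1)-2s}\le\frac{s}{d-1}\le\frac16 .
\]
From $z_j-z_d=(2d+2)x+x(x-1)$ we get $\langle\hat{\bm L}^2\rangle_{\Tth}\le z_d+(2d+2)\bar x+2\bar x^2<d^2+n+1$, and so $\Phi>0$. The constant in Eq.~\eqref{ratio} cannot be lowered: at any smaller fixed ratio, the necessary condition \eqref{nec} fails for large spins.

For $s=1/2$ the sign of the response is explicit at every temperature. With $\xi=e^{-\beta(S+1/2)}$ one has $\lambda_{S-1/2}/\lambda_{S+1/2}=[(2S+2)\xi-1]/(2S+\xi)$, and Eq.~\eqref{CK} factorizes:
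\begin{equation}
C_{S-1/2}=\frac{(S+1)(2S+\xi)\big[(2S-1)^2-(2S+3)^2\xi\big]}{(2S+1)^2(1-\xi)\,[S+(S+1)\xi]} .
\end{equation}
Within the entangled region, a weak field strengthens the negativity below, and reduces it above, the crossover temperature
\begin{equation}
T_*=\frac{2S+1}{4\ln[(2S+3)/(2S-1)]}.
\label{Tstar}
\end{equation}
One has $T_*>\Tth$ exactly when $(2S-1)^2(2S+2)>(2S+3)^2$, that is, for $S\ge2$. Among the spin-$(1/2,S)$ dimers with $S\ge1$, only $S=1$ and $S=3/2$ therefore lose the strengthening before they lose the entanglement.

\subsubsection{Bound entanglement above the threshold}

A rotationally invariant state with zero negativity is separable if $s=1/2$ \cite{schl03}, and also if $s=1$ and $S$ is an integer \cite{breuer2}. In these cases all entanglement ends at $\Tth$. For many other dimers it does not. Let $\sigma=\gcd(2s,2S)$ and suppose that
\begin{equation}
\text{(i) }\sigma=1,\ s\ge1,\qquad\text{or (ii) }\sigma=2,\ s\ge2,\qquad\text{or (iii) }s=S\ge3/2 .
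\label{cases}
\end{equation}
\emph{Then there is an $\epsilon>0$ such that $\rho_h$ is bound entangled for $\Tth\le T<\Tth+\epsilon$ in every field.}

The proof uses the range criterion \cite{horo97}. If $\rho_0$ were separable at $\Tth$, then $\Lambda$ would be a mixture of product vectors. All of them would be annihilated by $P_{n-1}$, since $\lambda_{n-1}=0$. Represent the two factors of such a vector by binary forms $F(x,y)$ and $G(x,y)$ of degrees $2s$ and $2S$. The Jacobian $F_xG_y-F_yG_x$ is an equivariant map onto the forms of degree $2n-2$, so it is proportional to the component with $K=n-1$ and must vanish. By Euler's identity this means $SF_xG=sFG_x$, whence $F^{2S}\propto G^{2s}$. Unique factorization gives $F\propto R^{2s/\sigma}$ and $G\propto R^{2S/\sigma}$ for a form $R$ of degree $\sigma$.

In case (i) $R$ is linear, so the vector belongs to $K=n$, and $\lambda_{n-2}$ would vanish. In case (ii) the group $SL(2,\mathbb C)$, which preserves each multiplet, brings $R$ to a multiple of $x^2$ or $xy$. The vector becomes $|s,S\rangle$ or $|0,0\rangle$, and neither has a component with odd $n-K$. In case (iii) the vector is symmetric under exchange, which also excludes odd $n-K$. In the last two cases $\lambda_{n-3}$ would vanish. Each conclusion contradicts Eq.~\eqref{others}, so $\rho_0$ is entangled at $\Tth$. Since the separable states form a closed set, it remains entangled slightly above $\Tth$. Equation~\eqref{filter} extends this to all fields.

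\subsection{Thermal entanglement in the CuNi complex and other dinuclear complexes}

The CuNi complex considered in Ref.~\cite{source} is an isotropic spin-$(1/2,1)$ dimer with $J/k_B=141$~K. If the $4\%$ difference between its $g$-factors is neglected, Eq.~\eqref{Tstar} gives $k_BT_*=3J/(4\ln5)$, or $T_*\approx66$~K, whereas $\Tth\approx153$~K. This explains why Ref.~\cite{source} finds a field-induced maximum at $50$~K but none at $100$~K. For an isotropic Cu$^{2+}$--Mn$^{2+}$ pair with spins $(1/2,5/2)$, the strengthening persists up to the threshold $k_B\Tth=3J/\ln7$.

For a Ni$^{2+}$--Cr$^{3+}$ pair with spins $(1,3/2)$ and a Cr$^{3+}$--Cr$^{3+}$ pair with spins $(3/2,3/2)$, Eq.~\eqref{thr} becomes, respectively,
\begin{equation}
11e^{-3\beta/2}+9e^{-4\beta}=5,\qquad 3e^{-\beta}+15e^{-3\beta}+7e^{-6\beta}=5 .
\end{equation}
The roots are $k_B\Tth/J\approx1.59$ and $1.85$, and both dimers are bound entangled just above them. The cases \eqref{cases} in fact classify all fifteen pairs with spins up to $5/2$. The five pairs with $s=1/2$ and the pairs $(1,1)$ and $(1,2)$ become separable at $\Tth$, while the other eight become bound entangled.

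\section{Conclusion}
\label{sec:conc}

We have shown that the Zeeman strengthening discovered in the spin-$(1/2,1)$ dimer occurs in every isotropic mixed-spin Heisenberg dimer, with a zero-temperature gain of at least $\sqrt{S/s}$. The threshold temperature of the negativity and of distillability is the root of Eq.~\eqref{thr} for arbitrary spins. The strengthening persists up to this threshold precisely under condition \eqref{Phi}, and in particular when $S/s\ge5+2\sqrt6$. In the cases \eqref{cases} the entanglement outlives the negativity.

Several questions remain open. The finite-temperature results assume isotropy and equal $g$-factors, and the strengthening criterion concerns weak fields. We have not determined the width of the bound-entangled window, nor whether it exists for unequal spins with $\gcd(2s,2S)\ge3$.

\appendix

\section{Lower bound on the threshold temperature}
\label{appA}

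We show that $\lambda_{n-1}\le0$ at $T=T_-$. Write
\[
e^{-\beta\hat X}|s,-S\rangle=\sum_{x=0}^{2s}(-1)^x\,x!\sqrt{\binom{2s}{x}\binom{2S}{x}}\;v_x(\beta)\,|s-x,-S+x\rangle .
\]
With a prime denoting $d/d\beta$, the amplitudes obey $v_x(0)=\delta_{x0}$ and
\begin{equation}
v_x'=A_xv_x+U_xv_{x+1}+\tfrac x2v_{x-1},\qquad A_x=(s-x)(S-x),\quad U_x=\tfrac12(x+1)(2s-x)(2S-x).
\end{equation}
The off-diagonal coefficients are nonnegative, so $v_x\ge0$. Since $\pi_1(\hat{\bm L}^2)=2(\hat X+sS+sS/n)$, Eq.~\eqref{lam} gives
\begin{equation}
\lambda_{n-1}\propto-v_0'+sS(1+1/n)v_0=\frac{sS}{n}\,(v_0-2nv_1).
\label{A2}
\end{equation}

Define $\tau(\beta)$ by $\tau(0)=0$ and
\[
\tau'=\tfrac12-(n-1)\tau+(2sS-2n+1)\tau^2 .
\]
The variable $y=1/\tau-n+1$ satisfies $y'=-(y^2-\omega^2)/2$, where $\omega<M$. By Eq.~\eqref{Tminus}, $\tau$ increases from $0$ to $1/(2n)$ as $\beta$ goes from $0$ to $1/T_-$. The differences $e_x=v_{x+1}-\tau v_x$, $0\le x<2s$, vanish at $\beta=0$ and satisfy
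\[
e_x'=\big[A_{x+1}+\tau(U_{x+1}-U_x)\big]e_x+U_{x+1}e_{x+1}+\tfrac x2e_{x-1}+R_xv_x,
\]
where $U_{2s}=0$ and
\[
R_x=\tfrac12-\tau'+\tau(A_{x+1}-A_x)+\tau^2(U_{x+1}-U_x)=2x\tau(1-n\tau)+\tfrac12x(3x+5)\tau^2\ge0 .
\]
This linear system has nonnegative off-diagonal coefficients and nonnegative sources. Hence $e_x\ge0$ up to $\beta=1/T_-$. There $v_1\ge v_0/(2n)$, and Eq.~\eqref{A2} proves the claim.

\section{Positivity of the remaining eigenvalues}
\label{appB}

Let $k$ be odd with $3\le k\le2s$, so that $s\ge3/2$, and let $T\ge T_-$. We prove that $\mathbb Ef^{(k)}(\zeta_k)>0$. For $z<z_M$ put
\[
u=u_M,\qquad p_r=\sum_{m\ge M}u_m^r,\qquad \kappa=\frac{f'}{f}=p_1-\frac\beta2,\qquad
\sum_{r\ge0}c_rt^r=\exp\sum_{r\ge2}\frac{p_rt^r}{r}.
\]
All of these are functions of $z$, and a prime now denotes $d/dz$. Both $u$ and $\kappa$ are increasing and convex. We have $c_0=1$, $c_1=0$ and $c_r\ge p_r/r$ for $r\ge2$. Equation~\eqref{mgf} gives
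\begin{equation}
\frac{f^{(k)}}{k!\,f}=\sum_{i=0}^k\frac{\kappa^i}{i!}\,c_{k-i}.
\label{B1}
\end{equation}

\emph{Step 1: growth of the $c_r$.} From $u_m-u_{m+1}=2(m+1)u_mu_{m+1}$ we get
\[
\sum_{l>m}u_l^2\le\sum_{l\ge m}u_lu_{l+1}\le\frac{u_m}{2(m+1)} .
\]
Therefore
\[
up_2-p_3=\sum_m(u_m-u_{m+1})\sum_{l>m}u_l^2\le\sum_mu_m^2u_{m+1}\le p_3 .
\]
The ratio $p_{r+1}/p_r$ increases with $r$ by the Cauchy--Schwarz inequality, so $p_{r+1}\ge up_r/2$ for all $r\ge2$. The recursion $rc_r=\sum_{i=2}^rp_ic_{r-i}$ then yields $(r+1)c_{r+1}\ge ru\,c_r/2$. Furthermore $p_i'=ip_{i+1}\ge iup_i/2$, and $c_r$ is a positive combination of products of the $p_i$ whose indices add up to $r$. Thus
\begin{equation}
c_{r+1}\ge\frac u3\,c_r,\qquad c_r'\ge\frac{ru}2\,c_r\qquad(r\ge2).
\label{B2}
\end{equation}

\emph{Step 2: the value of $\kappa$ at $z=\omega^2$.} Splitting the first integral of Eq.~\eqref{Tminus} into unit intervals gives
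\[
\frac\beta2\le\frac1{2T_-}=\frac1\omega\sum_{m\ge M}\artanh x_m,\qquad x_m=\omega\,u_m(\omega^2).
\]
Since $\omega\le n$, we have $x_{n+i}\le n/(z_{n+i}-n^2)\le1/(2i+1)$ for $i\ge1$. Hence
\[
\frac{\artanh x_{n+i}}{x_{n+i}}-1\le\frac{x_{n+i}^2}{3(1-x_{n+i}^2)}\le\frac1{12\,i(i+1)}.
\]
Summing over $i$ and using $u_m\le u$, we obtain
\begin{equation}
\kappa(\omega^2)\ge-\frac{u(\omega^2)}{12}.
\label{B3}
\end{equation}

\emph{Step 3: $\kappa\ge-u$ on $[z_d,z_n]$.} It suffices to check this at $z=z_d$. In this step, quantities without an argument are evaluated at that point. Let $\delta=\omega^2-z_d=S+3s-1$. For $m>M$ we have $\delta\le2m$, so $u_m(\omega^2)\le u_{m-1}$ and $u_m(\omega^2)-u_m\le\delta\,u_{m-1}u_m$. Equation~\eqref{B3} then gives
\[
-\kappa\le\frac{13}{12}\,\frac{u}{1-\delta u}-u+\delta\sum_{m\ge M}u_mu_{m+1}.
\]
Put $\ell_m=3m-d$ and note that $1/u_m=(m-d)(m+d+1)$. Then
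\[
\frac{\ell_{m+1}}{u_{m+1}}-\frac{\ell_m}{u_m}=2(m+1)\ell_m+3(m+1-d)(m+d+2)\ge\ell_m\ell_{m+1}.
\]
This says that $u_mu_{m+1}\le u_m/\ell_m-u_{m+1}/\ell_{m+1}$, so the sum telescopes and
\begin{equation}
-\frac\kappa u\le\Big[\frac{13}{12(1-\delta u)}-1\Big]+\frac{S+3s-1}{2S+4s+3},\qquad
\delta u=\frac{S+3s-1}{(2s+1)(2S+2)}\le\frac{4s-1}{(2s+1)(2s+2)} .
\end{equation}
For $3/2\le s\le4$ we have $\delta u\le1/4$, and the two terms are at most $4/9$ and $5/9$. For $s\ge4$ we have $\delta u\le1/6$, and they are at most $3/10$ and $2/3$. In both cases $-\kappa\le u$.

\emph{Step 4: a pointwise bound.} We claim that on $[z_d,z_n]$
\begin{equation}
\frac{f^{(k)}}{k!}\ge f\,c_{k-1}\Big(\kappa+\frac u6\Big).
\label{B5}
\end{equation}
For $\kappa\ge0$, keep the terms $i=0,1$ of Eq.~\eqref{B1} and use Eq.~\eqref{B2}. For $-u\le\kappa<0$, combine each even $i$ with $2\le i\le k-3$ with the next term. By Eq.~\eqref{B2},
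\[
\frac{\kappa^i}{i!}\Big(c_{k-i}-\frac{|\kappa|}{i+1}\,c_{k-i-1}\Big)\ge0 .
\]
The term $i=k-1$ vanishes, and the last term satisfies $|\kappa|^k/k!\le u^k/(2k)\le c_k/2$. The sum in Eq.~\eqref{B1} is therefore at least $c_k/2+\kappa c_{k-1}\ge c_{k-1}(\kappa+u/6)$.

\emph{Step 5: averaging.} The positive function $G=fc_{k-1}$ is nondecreasing on $[z_d,z_n]$, because $G'/G\ge\kappa+(k-1)u/2\ge0$ by Steps 1 and 3. The function $\varphi=\kappa+u/6$ is increasing and convex. Equation~\eqref{B5}, Chebyshev's inequality for two monotone functions and Jensen's inequality give
\[
\frac{\mathbb Ef^{(k)}(\zeta_k)}{k!}\ \ge\ \mathbb EG(\zeta_k)\;\mathbb E\varphi(\zeta_k)\ \ge\ \mathbb EG(\zeta_k)\;\varphi(\mathbb E\zeta_k).
\]
By Eq.~\eqref{alpha}, $\alpha_{n-i}\ge d^2+(M^2-1-z_{n-i})/2$. The right-hand side increases with $i$, and its mean over $i=0,1,2,3$ is exactly $d^2+2n-1=\omega^2$. Equation~\eqref{zeta} thus gives $\mathbb E\zeta_k\ge\omega^2$ for $k\ge3$. Finally, by Eq.~\eqref{B3},
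\[
\varphi(\mathbb E\zeta_k)\ge\varphi(\omega^2)\ge\frac{u(\omega^2)}{12}>0 .
\]
Hence $\lambda_{n-k}>0$, which completes the proof of Eq.~\eqref{others}.

\end{document}
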